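\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that bipartite graphs are $\frac{7}{9}\frac{\Delta}{\log\Delta}$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bradshaw, Mohar, and Stacho proved that a bipartite graph of large maximum degree $\Delta$ has choosability less than $0.797\frac{\Delta}{\log\Delta}$. Their argument ends with an optimization carried out by computer. We give a one-page proof of their theorem, with the slightly smaller coefficient $\frac79$. One side of the graph is colored from truncated geometric distributions, for which a single linear inequality replaces the case analysis and the optimization. The only result used without proof is the Lov\'asz Local Lemma.
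\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite graph, and let $L$ assign a list $L(v)$ of colors to every vertex $v$. An \emph{$L$-coloring} is a proper coloring $\phi$ of $G$ with $\phi(v)\in L(v)$ for all $v$. The graph is \emph{$k$-choosable} if such a coloring exists for every assignment of lists of size $k$, and the smallest such $k$ is the \emph{choosability} $\ch(G)$. Logarithms are natural unless a base is shown.

Bipartite graphs have unbounded choosability, since $\ch(K_{n,n})=(1+o(1))\log_2 n$ by a theorem of Erd\H{o}s, Rubin, and Taylor \cite{ERT}. Alon and Krivelevich \cite{AK} conjectured an upper bound of $O(\log\Delta)$ for all bipartite graphs of maximum degree $\Delta$. A recent preprint of Yu and Yu \cite{YY} refutes this with examples of choosability $\Omega\bigl((\log\Delta)^2/(\log\log\Delta)^3\bigr)$.

The known upper bounds are far larger. Johansson \cite{Johansson} proved that triangle-free graphs are $O(\frac{\Delta}{\log\Delta})$-choosable, and Molloy \cite{Molloy} lowered the coefficient to $1+o(1)$. For bipartite graphs, Alon, Cambie, and Kang \cite{ACK} showed that lists of size $(1+o(1))\frac{\Delta}{\log\Delta}$ on one side and $\log\Delta$ on the other are enough. They color one side uniformly at random and treat each vertex of the other side as a coupon collector who is unlikely to collect its whole list. Bradshaw, Mohar, and Stacho \cite[Theorem 1.2]{BMS} brought the coefficient below $1$, proving that $\ch(G)<0.797\frac{\Delta}{\log\Delta}$ for bipartite $G$ and large $\Delta$. Their idea was to order the colors and to bias each random choice toward the beginning of the list.

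The purpose of this note is to give a short proof of their theorem. Since $\frac79<0.797$, it is implied by the following statement.

\begin{theorem}\label{thm:main}
There is a constant $\Delta_0$ such that every bipartite graph $G$ with maximum degree $\Delta\ge\Delta_0$ satisfies $\ch(G)\le\frac79\frac{\Delta}{\log\Delta}$.
\end{theorem}

We take from \cite{ACK} the plan of coloring one side at random and applying the Local Lemma. We take from \cite{BMS} the bias toward small colors, and the aim of finding, in the list of each uncolored vertex, many colors whose expected number of uses on its neighborhood is small. Two steps become simpler.

First, the bias in \cite{BMS} is piecewise linear. The last colors of a list and the average color are estimated separately, in terms of three parameters describing how neighboring lists intersect, and the estimates are balanced with Maple. We use a geometric bias, which satisfies the linear inequality \eqref{eq:key} below. This inequality does the work of both estimates and can be summed over a neighborhood with no information about how the lists intersect. Second, the coupon collector bounds in \cite{ACK,BMS} use negative correlation and Jensen's inequality. We follow only a vanishing fraction of each list, and then it suffices to reveal the colors one at a time.

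Our contribution is the proof rather than the coefficient. Yu and Yu \cite[Section 1.1]{YY} report that, with Ninh, they have extended the framework of \cite{BMS} to near-bipartite graphs and obtained the coefficient $0.77$. We know that work only through this report and cannot compare the arguments. Their coefficient is close to the best one that our argument gives, so the distributions may well be related.

\section{Main result}

We need the symmetric form of the Local Lemma of Erd\H{o}s and Lov\'asz \cite{EL}; see \cite[Corollary 5.1.2]{AS}.

\begin{lemma}[Lov\'asz Local Lemma]\label{lem:LLL}
Suppose that each event in a finite family has probability at most $p$ and is mutually independent of a set of all but at most $D$ of the others. If $ep(D+1)\le1$, then there is an outcome in which all of the events fail.
\end{lemma}

Our coupon collector bound is proved by a standard exposure argument.

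\begin{lemma}\label{lem:coupon}
Let $\phi_1,\dots,\phi_d$ be independent random colors, and let $S$ be a finite set of colors. Suppose that $\Pr(\phi_i\in S)\le\eta<1$ for every $i$, and that $\sum_i\Pr(\phi_i=c)\le r$ for every $c\in S$. Then
\[
\Pr\bigl(S\subseteq\{\phi_1,\dots,\phi_d\}\bigr)\le\exp\bigl(-|S|\,e^{-r/(1-\eta)}\bigr).
\]
\end{lemma}

\begin{proof}
For each color of $S$ in turn, reveal which of the $\phi_i$ take that color. Consider the turn of a color $c$, let $R$ be the set of colors already treated, and condition on any outcome of the earlier turns. This imposes a separate condition on each $\phi_i$, so the $\phi_i$ remain independent. Those which lie in $R$ certainly avoid $c$. Any other $\phi_i$ avoids $c$ with conditional probability
\[
\frac{\Pr(\phi_i\notin R\cup\{c\})}{\Pr(\phi_i\notin R)}
=\left(1+\frac{\Pr(\phi_i=c)}{\Pr(\phi_i\notin R\cup\{c\})}\right)^{-1}
\ge\exp\left(-\frac{\Pr(\phi_i=c)}{1-\eta}\right).
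\]
Hence, whatever happened earlier, all of the $\phi_i$ avoid $c$ with probability at least $x=e^{-r/(1-\eta)}$. The probability that every color of $S$ is taken is therefore at most $(1-x)^{|S|}\le e^{-x|S|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ and $B$ be the two sides of $G$, and give each vertex $v$ a list $L(v)$ of $k=\bigl\lfloor\frac79\frac{\Delta}{\log\Delta}\bigr\rfloor$ positive integers. Throughout, $\Delta$ is large, and the $o(1)$ terms depend on $\Delta$ alone.

Put $q=1-\frac2k$ and $M=1/(1-q^k)$, so that $1\le M\le1/(1-e^{-2})<1.16$. Independently for each $v\in A$, choose $\phi(v)\in L(v)$ by taking the $i$th smallest color of $L(v)$ with probability $\frac{2M}{k}q^{i-1}$. The first $j$ of these probabilities add up to $M(1-q^j)$, which equals $1$ for $j=k$. For every color $c$, we have
\begin{equation}\label{eq:key}
\frac k2\Pr(\phi(v)=c)+\Pr(\phi(v)<c)\le M.
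\end{equation}
Indeed, if $c$ is the $i$th smallest color of $L(v)$, then the left side is $Mq^{i-1}+M(1-q^{i-1})=M$, and if $c\notin L(v)$, then it is at most $1$.

Fix $w\in B$, and let $\rho(c)=\sum_{v\in N(w)}\Pr(\phi(v)=c)$. Summing \eqref{eq:key} over the neighbors of $w$ gives
\begin{equation}\label{eq:sum}
\frac k2\rho(c)+\sum_{c'<c}\rho(c')\le M\Delta
\qquad\text{for every color } c.
\end{equation}
Let $S$ consist of the $s=\lceil k/\log\Delta\rceil$ colors of $L(w)$ on which $\rho$ is smallest, with ties broken arbitrarily, and let $r$ be the maximum of $\rho$ on $S$. Then $\rho\ge r$ on all $k-s$ colors of $L(w)\setminus S$. Taking $c=\max(L(w)\setminus S)$ in \eqref{eq:sum}, we obtain $\bigl(\frac k2+k-s-1\bigr)r\le M\Delta$. Thus
\[
r\le\left(\frac{2M}{3}+o(1)\right)\frac{\Delta}{k}=\left(\frac{6M}{7}+o(1)\right)\log\Delta,
\qquad\text{where }\frac{6M}{7}<0.9943.
\]

Let $E_w$ be the event that every color of $L(w)$ appears on $N(w)$. Each neighbor of $w$ receives a color of $S$ with probability at most $\eta=2Ms/k=o(1)$. For large $\Delta$ we have $r/(1-\eta)\le0.995\log\Delta$, and as $s=\Delta^{1-o(1)}$, Lemma \ref{lem:coupon} gives
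\[
\Pr(E_w)\le\exp\bigl(-s\Delta^{-0.995}\bigr)\le\exp\bigl(-\Delta^{0.004}\bigr)\le\frac{1}{e\Delta^2}.
\]

The event $E_w$ is determined by the colors on $N(w)$. It is therefore mutually independent of the events $E_{w'}$ with $N(w')\cap N(w)=\emptyset$, and this excludes at most $\Delta(\Delta-1)\le\Delta^2-1$ other vertices $w'\in B$. By Lemma \ref{lem:LLL}, there is a choice of $\phi$ for which no $E_w$ occurs. Giving each $w\in B$ a color of $L(w)$ that is missing from $N(w)$ completes an $L$-coloring of $G$.
\end{proof}

The ratio $q=1-\frac2k$ was chosen for ease of arithmetic. With $q=1-\frac tk$ for a fixed $t>0$, the factor $\frac k2$ in \eqref{eq:key} becomes $\frac kt$, and the same proof works for every fixed coefficient greater than
\[
\frac{t}{(t+1)(1-e^{-t})}.
\]
Already $t=1$ gives $\frac{e}{2(e-1)}<0.791$, which is enough for the theorem of \cite{BMS}. The minimum is approximately $0.7702$, attained near $t=1.8$.

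\begin{thebibliography}{9}

\bibitem{ACK}
N.~Alon, S.~Cambie, and R.~J. Kang.
Asymmetric list sizes in bipartite graphs.
\emph{Ann. Comb.}, 25:913--933, 2021. arXiv:2004.07457.

\bibitem{AK}
N.~Alon and M.~Krivelevich.
The choice number of random bipartite graphs.
\emph{Ann. Comb.}, 2:291--297, 1998.

\bibitem{AS}
N.~Alon and J.~H. Spencer.
\emph{The Probabilistic Method}.
Wiley, fourth edition, 2016.

\bibitem{BMS}
P.~Bradshaw, B.~Mohar, and L.~Stacho.
Bipartite graphs are $(\frac45-\varepsilon)\frac{\Delta}{\log\Delta}$-choosable.
arXiv:2409.01513, 2024.

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on $3$-chromatic hypergraphs and some related questions.
In \emph{Infinite and Finite Sets}, pages 609--627. North-Holland, 1975.

\bibitem{ERT}
P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor.
Choosability in graphs.
\emph{Congr. Numer.}, 26:125--157, 1980.

\bibitem{Johansson}
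A.~Johansson.
Asymptotic choice number for triangle free graphs.
DIMACS technical report, 1996.

\bibitem{Molloy}
M.~Molloy.
The list chromatic number of graphs with small clique number.
\emph{J. Combin. Theory Ser. B}, 134:264--284, 2019.

\bibitem{YY}
J.~Yu and G.~Yu.
A counterexample to the Alon--Krivelevich conjecture and a new lower bound for choosability of bipartite graphs.
arXiv:2610.42094, 2026.

\end{thebibliography}

\end{document}
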